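\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sy}{\sigma^{\mathsf y}}
\newcommand{\expect}[1]{\left\langle #1\right\rangle}
\newcommand{\sto}{\overset{2}{\to}}
\newcommand{\wto}{\overset{2}{\rightharpoonup}}

\title{Stochastic homogenization of spring network models\\ without moment conditions}
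\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete-to-continuum limit of rate-independent networks of random elasto-plastic springs whose stiffness and hardening moduli may be arbitrarily small and arbitrarily large. For independent, identically distributed springs we prove almost sure homogenization with no integrability assumption on the coefficients or their inverses. Stresses and stress rates converge strongly in the two-scale sense, and displacements converge in measure. The theorem also covers the uniformly elliptic ergodic media of Neukamm and Varga, in every dimension $d\geq2$. Second, for yield stresses in a compact subset of $(0,\infty)$, we find a necessary and sufficient condition for the displacements to converge in $L^p$ under all loads in $L^r$, for every $1\leq p\leq 2\leq r\leq\infty$. The hardening modulus enters this condition only if $r<d$.
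\end{abstract}

\tableofcontents

\section{Introduction}
This paper addresses two questions about networks of elasto-plastic springs with random coefficients. The first is whether homogenization requires any bound on the coefficients. The second is when a few very soft springs spoil the convergence of the displacement in norm.

Our starting point is the theorem of Neukamm and Varga \cite[Theorem 4.3]{NV}. They consider lattices that satisfy Korn's inequality, and stationary ergodic coefficients that are bounded and uniformly elliptic. They prove that the discrete evolutions converge, in the mean and at each time, to the solution of a two-scale rate-independent system.

For continuum models with uniformly elliptic coefficients, see \cite{MT} in the periodic case and \cite{Heida,HS} in the random case. Representative volume elements for the networks of \cite{NV} are studied in \cite{HJNSV}, and networks with random long-range fibers in \cite{Hermann}. Degenerate coefficients have mostly been treated for static or scalar problems. In \cite{NSS}, discrete energies that control the full difference quotient along an edge are homogenized under moment conditions. For the scalar Poisson problem with independent conductances $a$, the condition $\langle a+a^{-1/4}\rangle<\infty$ is sufficient, and the exponent $1/4$ is critical for spectral convergence \cite{FHS,NSS}. The quenched invariance principle for independent conductances needs no moments \cite{ABDH}. Its proof uses the Markovian structure of the scalar problem, which elasticity does not have.
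\smallskip

\textbf{Homogenization without moment conditions.} We describe the results for the triangular network of \cite{NV}, in which $x\in\eps\Z^2$ is joined to $x+\eps b$ for $b\in\{(1,0),(0,1),(1,1)\}$. A spring with strain $e$ and plastic strain $z$ stores the energy $\frac a2(e-z)^2+\frac h2z^2$ and dissipates $\sy|\dot z|$. Suppose that the triples $(a,h,\sy)$ are independent, with a common but \emph{arbitrary} law on $(0,\infty)^2\times[0,\infty)$. Then the energy of the network may diverge as $\eps\to0$.

Theorem \ref{thm:main} shows that the limit system of \cite{NV} nevertheless has a unique solution with square integrable strain and stress. Almost surely, and for all loads at once, the discrete stresses and stress rates converge strongly to those of this solution. The displacements converge in measure, uniformly in time. This holds for every lattice that satisfies Korn's inequality, in every dimension $d\geq2$. To our knowledge the result is new even for elastic springs. For uniformly elliptic ergodic media, the same theorem strengthens \cite[Theorem 4.3]{NV} to almost sure convergence in $H^1$ with respect to time.
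\smallskip

\textbf{A criterion for convergence in norm.} Let $\sy$ take values in a compact subset of $(0,\infty)$. For the triangular network, Theorem \ref{thm:sharp} states that the displacements converge in $L^2$ for all loads in $L^2$ if and only if
\[
\int_0^1P(a\leq t)^4\,\frac{dt}{t^{2}}<\infty .
\]
The law of $h$ is irrelevant. For the three-dimensional network generated by $\{0,1\}^3\setminus\{0\}$, the condition is $\int_0^1P(\min(a,h)\leq t)^8\,t^{-5/2}dt<\infty$. In general, the power of the probability is the least number of springs whose removal allows a node to move.
\smallskip

\textbf{Method.} At almost every time, the rates solve a linear problem whose coefficients depend on the history in an uncontrolled way. We split off the part of the strain rate that deforms only the clusters of extreme springs. For the remaining part, and for the full stress rate, we prove an unweighted $L^s$-bound with $s>2$ (Proposition \ref{prop:meyers}).

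The substitute for a maximum principle is a fact from optimization: weighted least squares solutions are bounded independently of positive diagonal weights \cite{Stewart,Todd,BT}. We combine it with a Meyers estimate above a random scale, an idea of Armstrong and Dario \cite{AD}; see also \cite{CG}. The passage to the limit uses quenched two-scale convergence \cite{ZP,Fag}. The necessity of our criterion comes from single-node traps, as in the scalar case \cite{FHS}.
\smallskip

\textbf{Structure of the paper.} Section \ref{sec:frame} contains the assumptions and the notion of convergence. Section \ref{sec:meyers} proves the linear estimate. The two theorems are stated and proved in Section \ref{sec:hom}.

\section{General framework}\label{sec:frame}
\subsection{Functions on lattice graphs}
Let $d\geq2$ and let $O\subset\R^d$ be a bounded Lipschitz domain. Let $\mathsf E_0=\{b_1,\dots,b_k\}\subset\Z^d\setminus\{0\}$, where $b_1,\dots,b_d$ is the standard basis. The spring $(x,i)$ joins $x\in\eps\Z^d$ to $x+\eps b_i$, and we say that it belongs to the site $x$. Its strain under $u:\eps\Z^d\to\R^d$ is
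\[
(\nabla^\eps_su)_i(x)=\frac{b_i\cdot(u(x+\eps b_i)-u(x))}{\eps|b_i|^2}.
\]
We write $\nabla^\eps$ for the forward difference gradient. The norms $\|\cdot\|_p$ and the scalar product $(\cdot,\cdot)\e$ refer to the counting measure multiplied by $\eps^d$. As in \cite{NV}, we assume throughout that
\begin{equation}\label{korn}
\|\nabla^\eps u\|_2\leq C\|\nabla_s^\eps u\|_2\qquad\text{for all finitely supported }u.\tag{Korn}
\end{equation}
We set
\[
\kappa:=\min_{w\in\R^d\setminus\{0\}}\#\{i:\ b_i\cdot w\neq0\}.
\]
For $\mathsf E_0=\{0,1\}^d\setminus\{0\}$, we have $\kappa=2^{d-1}$.

Let $O\e=O\cap\eps\Z^d$. Let $O\e^+$ consist of $O\e$ and all sites $x$ for which some segment $(x,x+\eps b_i)$ meets $O$. We denote by $\pi\e l(x)$ the mean of $l$ over $x+\eps[-\frac12,\frac12)^d$, and we identify lattice functions with functions that are constant on these cubes. Functions on $O$ are extended by zero.

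\subsection{Random media and the constitutive law}
Let $(\Omega,\mathcal F,P)$ be a separable probability space with an ergodic measure preserving action $(T_x)_{x\in\Z^d}$, and let $\expect{\cdot}$ be the expectation. Put $D_j\varphi=\varphi\circ T_{b_j}-\varphi$ for $j\leq d$. The closure of $\{D\varphi:\varphi\in L^2(\Omega)\}$ in $L^2(\Omega)^d$ is denoted by $\mathbf L^2_{\mathsf{pot}}(\Omega)$. Our assumptions are the following.
\begin{itemize}
\item[(H0)] The maps $A:\Omega\to\R^{2k\times2k}_{sym}$ and $\rho:\Omega\times\R^k\to[0,\infty)$ are measurable, and $\rho(\omega,\cdot)$ is convex and positively $1$-homogeneous.
\item[(H1)] There is a measurable $\lambda:\Omega\to[1,\infty)$ with $\lambda^{-1}\leq A\leq\lambda$, such that the field $(\lambda\circ T_x)_{x\in\Z^d}$ has a finite range of dependence.
\item[(H2)] There is $\lambda_0\geq1$ such that on $\{\lambda>\lambda_0\}$ the coefficients describe uncoupled springs:
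\begin{equation}\label{springs}
A\binom ez\cdot\binom ez=\sum_{i=1}^k\big(a_i(e_i-z_i)^2+h_iz_i^2\big),\qquad\rho(z)=\sum_{i=1}^k\sy_i|z_i|.
\end{equation}
\end{itemize}
No integrability of $\lambda$ or $\rho$ is required. The ergodic media of \cite{NV} are the case of a constant $\lambda=\lambda_0$. Independent, identically distributed springs with $a,h>0$ are covered by $\lambda=\max(|A|,|A^{-1}|)$.

At each site, the stress $\sigma$ and the driving force $\xi$ obey
\begin{equation}\label{law}
\binom{\sigma}{-\xi}=A\binom ez,\qquad\xi\in\partial\rho(\dot z)\quad\text{for a.e. }t\in(0,T).
\end{equation}
For a spring we set $\mu=ah/(a+h)$, so that $\lambda^{-1}\leq\mu\leq a\leq\lambda$. We call $(e,\sigma)\in\R^k\times\R^k$ \emph{admissible at $\omega$} if
\[
|e|^2+|\sigma|^2\leq2\lambda\,\sigma\cdot e
\]
and if, in the case $\lambda>\lambda_0$, we also have $\sigma_i=c_ie_i$ with $c_i\in\{a_i,\mu_i\}$ for all $i$.

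\begin{lemma}[Rates]\label{lem:rates}
Let $y=(e,z)\in H^1(0,T)^{2k}$ satisfy \eqref{law}. For a.e.\ $t$, the pair $(\dot e,\dot\sigma)$ is admissible, $\dot\sigma\cdot\dot e=A\dot y\cdot\dot y$, and $|\dot z|\leq\lambda_0^2|\dot e|$.
\end{lemma}
\begin{proof}
We have $\xi(t')\cdot\dot z(t)\leq\rho(\dot z(t))$ for all $t'$, with equality at $t'=t$. Hence $\dot\xi\cdot\dot z=0$, that is, $\dot\sigma\cdot\dot e=A\dot y\cdot\dot y$. This quantity is at least $\lambda^{-1}\max(|\dot y|^2,|A\dot y|^2)$ and at most $\lambda|\dot y||\dot e|$. For a single spring, either $\dot z=0$ and $\dot\sigma=a\dot e$, or $\dot\xi=0$, $\dot z=\frac a{a+h}\dot e$ and $\dot\sigma=\mu\dot e$. All claims follow.
\end{proof}

\subsection{Quenched two-scale convergence}
We use a version of the notion in \cite{ZP,Fag}. Fix a countable shift-invariant algebra $\mathcal A$ that generates $\mathcal F$ up to null sets. We require it to contain the sets $\{\varphi\leq\alpha\}$, $\alpha\in\mathbb Q$, where $\varphi$ is $\lambda$, an entry of $A$, or $\rho(\cdot,w)$ with $w\in\mathbb Q^k$. By the ergodic theorem, almost every $\omega$ satisfies
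\[
\eps^d\sum_{x\in\eps\Z^d}\eta(x)\one_S(T_{x/\eps}\omega)\to P(S)\int\eta\,dx\qquad\text{for all }S\in\mathcal A,\ \eta\in C_c(\R^d).
\]
Fix such an $\omega$. On the lattice, random variables are always evaluated at $T_{x/\eps}\omega$. We abbreviate $\one_K=\one_{\{\lambda\leq K\}}$ for $K\in\mathbb N$.

Let $\mathcal X$ be a separable Hilbert space. A \emph{test function} $\Phi$ is a finite sum of products $\eta\one_S\psi$ with $\eta\in C_c(\R^d)$, $S\in\mathcal A$ and $\psi\in\mathcal X$. We put $\Phi^\eps(x)=\Phi(T_{x/\eps}\omega,x)$. The norm and scalar product of $L^2(\Omega\times\R^d;\mathcal X)$ carry no subscript.

\begin{definition}\label{def:ts}
Let $g\e:\eps\Z^d\to\mathcal X$ and $G\in L^2(\Omega\times\R^d;\mathcal X)$. We write $g\e\wto G$ if $\|g\e\|_2$ is bounded and $(g\e,\Phi^\eps)\e\to(G,\Phi)$ for all test functions $\Phi$. We write $g\e\sto G$ if moreover $\|g\e\|_2\to\|G\|$; equivalently, if $\|g\e-\Phi^\eps\|_2\to\|G-\Phi\|$ for all $\Phi$. For $\mathcal X=H^1(0,T)^n$ we speak of convergence in $H^1_t$.
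\end{definition}

Test functions are dense, and $\Phi^\eps\sto\Phi$. This gives the usual properties. Bounded sequences have weakly convergent subsequences, and weak limits of nonnegative functions are nonnegative. Scalar products of a weakly and a strongly convergent sequence converge. Both convergences commute with bounded linear maps on $\mathcal X$, and with multiplication by $\one_S$ or by $\one_KA$, the latter being a uniform limit of $\mathcal A$-simple functions. The shifted sequence $g\e(\cdot+\eps\nu)$, $\nu\in\Z^d$, has the limit $G\circ T_\nu$. Strong convergence to a deterministic limit is convergence in $L^2(\R^d;\mathcal X)$.

By splitting each $b_i$ into unit steps, we write $\nabla_s^\eps u$ as a fixed linear combination of shifts of the entries of $\nabla^\eps u$. For a random matrix $F$, let $F_s$ be the same combination of the entries of the $F\circ T_\nu$. Then weak or strong convergence of $\nabla^\eps u\e$ to $F$ implies that of $\nabla_s^\eps u\e$ to $F_s$. Let
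\[
\cY=H^1_0(O)^d\times L^2(O;\mathbf L^2_{\mathsf{pot}}(\Omega))^d.
\]

\begin{lemma}\label{lem:ts}
Let $u\e$ vanish outside $O\e$.
\begin{enumerate}[(i)]
\item If $\nabla^\eps u\e\wto F$, then $F=\nabla U+\chi$ with $(U,\chi)\in\cY$, and $u\e\rightharpoonup U$ in $L^2(\R^d)$.
\item For $(U,\chi)$ in a dense subset of $\cY$, there are $\phi\e$ vanishing outside $O\e$ with $\phi\e\sto U$ and $\nabla^\eps\phi\e\sto\nabla U+\chi$. Moreover, $\|\nabla U\|+\|\chi\|\leq C\|(\nabla U+\chi)_s\|$ on $\cY$.
\item If $\nabla^\eps_su\e\sto(\nabla U+\chi)_s$ with $(U,\chi)\in\cY$, then $u\e\sto U$ and $\nabla^\eps u\e\sto\nabla U+\chi$.
\item If $g\e\wto G$ with $\mathcal X=L^2(0,T)^k$ and $g\e=0$ outside $O\e^+$, then
\[
\liminf_{\eps\to0}\int_0^T\|\rho(g\e)\|_1\,dt\geq\int_0^T\!\!\int_O\expect{\rho(G)}dx\,dt.
\]
\end{enumerate}
Parts (i)--(iii) also hold in $H^1_t$, with $H^1(0,T;\cY)$ in place of $\cY$.
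\end{lemma}
\begin{proof}
(i) Poincar\'e's inequality and deterministic test functions give $u\e\rightharpoonup U\in H^1_0(O)^d$ and $\expect F=\nabla U$. By the shift property, each row $\chi$ of $F-\nabla U$ satisfies $D_i\chi_j=D_j\chi_i$. Its component $\chi'$ orthogonal to $\mathbf L^2_{\mathsf{pot}}$ satisfies the same relations and $D^*\chi'=0$. Hence $D^*D\chi_j'=0$. By ergodicity $\chi'$ is constant, and so it is zero.

(ii) Take $\phi\e=U+\eps\Phi^\eps$ and $\chi=D\Phi$, with $U$ and $\Phi$ smooth and compactly supported in $O$. The inequality is the limit of \eqref{korn}.

(iii) Apply \eqref{korn} and Poincar\'e's inequality to $u\e-\phi\e$, where $\phi\e$ is given by (ii) for a pair close to $(U,\chi)$.

(iv) The sets $\{\rho(\cdot,w)\leq n\text{ for all }w\in\{-1,0,1\}^k\}$ exhaust $\Omega$, and on each of them the functions $\rho(\omega,\cdot)$ are equi-Lipschitz. Given $\delta>0$, such a set splits into finitely many $S\in\mathcal A$ on which $|\rho(\omega,w)-\rho_S(w)|\leq\delta|w|$, with a deterministic sublinear $\rho_S\geq0$. For $\one_S\rho_S$, the claim follows by using test functions with values in $\partial\rho_S(0)$. Let $\delta\to0$ and then $n\to\infty$.
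\end{proof}

\section{A Meyers estimate without ellipticity}\label{sec:meyers}
\subsection{Mechanisms and clusters}
In this section we rescale the lattice to $\Z^d$. A displacement $u\e$ becomes $u=\eps^{-1}u\e(\eps\,\cdot)$, and a load $l$ becomes $f=\eps(\pi\e l)(\eps\,\cdot)$. Strains and stresses keep their values. Put $\nabla_s=\nabla_s^1$, $\cO=\eps^{-1}O\e$, $\cO^+=\eps^{-1}O\e^+$, and
\[
V=\{\nabla_su:\ u=0\text{ outside }\cO\}.
\]
The norms $\|\cdot\|_p$ retain the weight $\eps^d$, whereas $|\cdot|_{p,S}$ is the plain $\ell^p$-norm on $S$. Distances are measured in the maximum norm. We write $B(x,r)$ for the closed lattice cube of radius $r$, $Q_S$ for the smallest box containing $S$, and $\tau_\nu u=u(\cdot+\nu)$. Convolution with $J(x)=(1+|x|)^{-d-1}$ is bounded on every $\ell^p$.

\begin{lemma}[Consequences of Korn's inequality]\label{lem:lattice}
Let $u$ be finitely supported.
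\begin{enumerate}[(i)]
\item There is $N\in\mathbb N$ such that for every $\nu\in\Z^d$ we have $(1-\tau_\nu)^N=\mathsf Q_\nu\nabla_s$, where $\mathsf Q_\nu$ is a finite difference operator with constant rational coefficients. For $t\in\mathbb N$ and $q\geq1$,
\begin{equation}\label{diff}
|(1-\tau_{t\nu})^Nu|_{q,B(x,r)}\leq C_\nu t\,|\nabla_su|_{q,B(x,r+C_\nu t)}.
\end{equation}
\item For $1\leq q<d$ and $q^*=\frac{dq}{d-q}$, we have $|u|_{q^*}\leq C|\nabla_su|_q$.
\item If $F$ is a set of fewer than $2\kappa$ springs, then $|u|_\infty+|\nabla_su|_1\leq C|\nabla_su|_{1,F^c}$.
\end{enumerate}
\end{lemma}

For a set $S$ of sites, let $M_S$ be the space of elements of $V$ supported in $S$. We call them \emph{mechanisms}, since they strain no spring outside $S$. The next lemma describes them by local integer relations, including the boundary condition.

\begin{lemma}[Local relations]\label{lem:local}
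There are $C_0,R,r_0>0$, depending only on $\mathsf E_0$ and $O$, and for each small $\eps$ an integer matrix $\sB$ acting on strain fields, with the following properties.
\begin{enumerate}[(i)]
\item $\sB$ vanishes on $V$. Each row involves a set of sites of diameter at most $R$, and each column has Euclidean length at most $C_0$.
\item If $\operatorname{diam}S\leq r_0/\eps$, then $M_S=\{e:\operatorname{supp}e\subset S,\ \sB e=0\}$. Every element of $M_S$ equals $\nabla_sv$ with $v$ supported in $Q_S\cap\cO$.
\end{enumerate}
\end{lemma}

We may assume that $R$ is an integer with $R\geq2\max_i|b_i|$. Call two sites adjacent if their distance is at most $R$. A \emph{$K$-cluster} is a connected component of $\{x:\lambda(T_x\omega)>K\}$. Let $n_K(x)$ be the cardinality of the $K$-cluster containing $x$, or $0$ if there is none. There are at most $C^n$ connected sets of $n$ sites containing the origin, and each contains $cn$ sites at which the values of $\lambda$ are independent. Therefore
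\begin{equation}\label{peierls}
P(n_K(0)\geq n)\leq\big(CP(\lambda>K)^c\big)^n .
\end{equation}

The symbol $C_*$ stands for a constant that depends only on $\mathsf E_0$ and $O$. It is enlarged finitely many times. For its final value, we fix an integer $\Lambda\geq\lambda_0$ so large that $\langle C_*^{2d\,n_\Lambda(0)}\rangle<\infty$. If $\lambda$ is bounded, we take $\Lambda\geq\sup\lambda$. The word \emph{cluster} alone means a $\Lambda$-cluster that meets $\cO^+$. By the Borel--Cantelli lemma, almost surely and for all small $\eps$,
\begin{equation}\label{small}
C_*^{|\Gamma|}\leq\eps^{-1/2}\qquad\text{for all clusters }\Gamma.
\end{equation}
In particular $\operatorname{diam}\Gamma\leq C|\log\eps|$, so Lemma \ref{lem:local} (ii) applies to subsets of clusters.

\subsection{The estimate}
Let $e\in V$, and suppose that $(e(x),\sigma(x))$ is admissible at $T_x\omega$ for every $x$. On each cluster $\Gamma$ we have $\sigma=ce$ with a positive diagonal matrix $c$. Let $\mathsf P_\Gamma$ be the projection onto $M_\Gamma$ that is orthogonal for the scalar product $\sum_\Gamma ce\cdot e'$. We define
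\begin{equation}\label{split}
m=\sum_\Gamma\mathsf P_\Gamma(e\one_\Gamma)\in V,\qquad\tilde e=e-m\in V,
\end{equation}
and we set $cm=0$ outside the clusters.

\begin{proposition}\label{prop:meyers}
Assume (H0)--(H2). There are $s>2$ and $C<\infty$ such that the following holds for almost every $\omega$ and all $\eps\leq\eps_0(\omega)$. Let $(e,\sigma)$ be as above, let $l\in L^2(O)^d$, and suppose that
\begin{equation}\label{equil1}
\sum\sigma\cdot\nabla_sv=\sum f\cdot v\qquad\text{for all $v$ vanishing outside }\cO.
\end{equation}
Then
\[
\|\tilde e\|_s+\|\sigma\|_s+\eps^{-1/2}\|cm\|_2\leq C\|l\|_{L^2(O)}.
\]
\end{proposition}
The threshold $\eps_0(\omega)$ does not depend on $(e,\sigma,l)$. This allows us to apply the estimate to the rates of an evolution.

\subsection{Proofs}
\begin{proof}[Proof of Lemma \ref{lem:lattice}]
Let $w\in\R^d\setminus\{0\}$. By Plancherel's theorem, \eqref{korn} implies
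\[
|w|^2\sum_{j\leq d}|\zeta_j-1|^2\leq C\sum_{i\leq k}|\zeta^{b_i}-1|^2(b_i\cdot w)^2\qquad\text{whenever }|\zeta_1|=\dots=|\zeta_d|=1.
\]
Thus no nontrivial character of $\Z^d$ equals $1$ on all $b_i$ with $b_i\cdot w\neq0$. In other words,
\begin{equation}\label{generate}
\{b_i:\ b_i\cdot w\neq0\}\text{ generates the group }\Z^d.
\end{equation}

(i) We use the Nullstellensatz, as Smith \cite{Smith} did for differential operators. The rational Laurent polynomials $p$ for which $p(\tau)\mathrm{Id}$ has the form $\mathsf Q\nabla_s$ make up an ideal. If $\mathcal B\subset\mathsf E_0$ is a basis of $\R^d$, expanding $u$ in the dual basis shows that $\prod_{b\in\mathcal B}(\zeta^b-1)$ lies in this ideal. Hence, at a common zero $\zeta\in(\mathbb C\setminus\{0\})^d$ of the ideal, the vectors $b_i$ with $\zeta^{b_i}\neq1$ are all orthogonal to some $w\neq0$. By \eqref{generate}, $\zeta=(1,\dots,1)$. So the ideal contains the $N$-th power of the maximal ideal of this point for some $N$, which gives the identity.

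The identity remains valid when all shifts are dilated by $t$. Since $(\tau_{tb_i}-1)\,b_i\cdot u$ is a sum of $t$ translates of $|b_i|^2(\nabla_su)_i$, we obtain \eqref{diff}.

(ii) We follow the classical argument for the symmetric gradient \cite{Strauss}. By \eqref{generate} and compactness, $|w|^d\leq C\max_{\mathcal B}\prod_{b\in\mathcal B}|b\cdot w|$ for all $w$. Let $\gamma=q^*(d-1)/d\geq1$ and $g_b=|b\cdot u|^\gamma$. Bound $g_b(x)$ by the sum of $|\tau_bg_b-g_b|$ over $x+\Z b$, and apply Gagliardo's product inequality on each coset of the lattice generated by $\mathcal B$. This gives
\[
|u|_{q^*}^{\gamma}\leq C\Big(\sum_{\mathcal B}\sum_x\prod_{b\in\mathcal B}g_b(x)^{\frac1{d-1}}\Big)^{\frac{d-1}d}\leq C\sum_{b\in\mathsf E_0}|\tau_bg_b-g_b|_1\leq C|u|_{q^*}^{\gamma-1}|\nabla_su|_q .
\]

(iii) Fewer than $\kappa$ indices $i$ occur more than once in $F$. By the definition of $\kappa$, the remaining vectors $b_i$ span $\R^d$. For such an $i$ and any $x$, one of the two half-lines of springs with index $i$ that start at $x$ avoids $F$. Summing along it yields $|b_i\cdot u(x)|\leq C|\nabla_su|_{1,F^c}$. Finally, $|\nabla_su|_{1,F}\leq C|u|_\infty$.
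\end{proof}

Since $O$ is Lipschitz, there are $r_0>0$ and a finite set $\mathcal N\subset\Z^d\setminus\{0\}$ with the following property. For every cube $Q\subset\R^d$ of radius $r_0$, there is $\nu\in\mathcal N$ such that
\begin{equation}\label{cone}
x+t\nu+w\notin O\qquad\text{for all }x\in Q\setminus O,\quad0\leq t\leq r_0,\quad|w|\leq r_0t.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Put $\Delta_i=\tau_{b_i}-1$. The rows of $\sB$ express two families of relations, with denominators cleared. The first is
\[
|b_i|^2\Delta_1\cdots\Delta_d\,e_i=\Delta_i\sum_{j\leq d}(b_i\cdot b_j)\Big(\prod_{j'\leq d,\ j'\neq j}\Delta_{j'}\Big)e_j\qquad\text{on }\Z^d,\quad i=1,\dots,k.
\]
The second is $(\mathsf Q_\nu e)(x)=0$, for all $\nu\in\mathcal N$ and all $x$ with $x,x+\nu,\dots,x+N\nu\notin\cO$. Both families hold on $V$ and consist of translates of finitely many stencils. This proves (i).

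Let $e$ be supported in $S$ with $\sB e=0$. Identify finitely supported functions with real Laurent polynomials. By the first family, the rational functions $v_j=e_j/(\zeta_j-1)$, $j\leq d$, solve $\nabla_sv=e$. By Lemma \ref{lem:lattice} (i), both $(1-\zeta_1)^Nv$ and $(1-\zeta_2)^Nv$ are Laurent polynomials. The two factors are coprime, so $v$ is finitely supported. Since $\Delta_jv_j=e_j$, its support lies in $Q_S$.

Choose $\nu$ as in \eqref{cone} for a cube containing $\eps Q_S$. If $v$ does not vanish outside $\cO$, take $x\notin\cO$ with $v(x)\neq0$ and $x\cdot\nu$ maximal. For $\eps N\leq r_0$, the points $x+\nu,\dots,x+N\nu$ lie outside $\cO$, so $v$ vanishes there. Thus $v(x)=(1-\tau_\nu)^Nv(x)=(\mathsf Q_\nu e)(x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meyers}]
By homogeneity we may assume $\|l\|_{L^2}\leq1$. Fix exponents
\[
s_0=\tfrac{2d}{d-1},\qquad\tfrac{2d}{d+1}<q<2,\qquad\tfrac q2<\theta<1.
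\]
The dual exponent of $q$ satisfies $2<q'<s_0<q^*$. The fields $e,\sigma,m,\tilde e$ vanish outside $\cO^+$.
\smallskip

\emph{Step 1. The data.} Let $\delta$ be the indicator of one spring of a cluster $\Gamma$. Then $c(\delta-\mathsf P_\Gamma\delta)\perp M_\Gamma$. Lemma \ref{lem:wls}, applied to the columns of $\sB$ that belong to $\Gamma$, gives $|\mathsf P_\Gamma\delta|_1\leq C_*^{|\Gamma|}$. Write $\mathsf P_\Gamma\delta=\nabla_sv$. Then $\sum cm\cdot\delta=\sum\sigma\cdot\mathsf P_\Gamma\delta=\sum f\cdot v$. By Lemmas \ref{lem:lattice} (iii) and \ref{lem:local} (ii),
\begin{equation}\label{cm}
|cm|_{1,\Gamma}\leq C_*^{|\Gamma|}|f|_{1,Q_\Gamma}.
\end{equation}
Powers of $\operatorname{diam}\Gamma$ can be absorbed in $C_*^{|\Gamma|}$, so \eqref{small} yields $|cm|\leq\eps^{-1/2}J*|f|$. Hence $\|cm\|_2\leq C\eps^{1/2}$, and $\|cm\|_{s_0}\leq\eps^{-1/2}\|cm\|_2\leq C$.

By Lemma \ref{lem:lattice} (ii), $\eps^d|\sum f\cdot v|\leq C\|\nabla_sv\|_{s_0'}$ for $v$ vanishing outside $\cO$. The Hahn--Banach theorem gives a field $g$, supported in $\cO^+$, with $\|g\|_{s_0}\leq C$ and $\sigma-g\perp V$. Let $\cM$ be the centered maximal operator over the cubes $B(x,r)$, $r\geq0$. We define
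\[
H=|\tilde e|^2+|\sigma|^2,\qquad G=(\sigma-cm)\cdot\tilde e,\qquad G_0=|g|^2+|cm|^2,\qquad G_1=\big(\cM (G_0^{q'/2})\big)^{2/q'}.
\]
Then $\|G_0\|_{s_0/2}+\|G_1\|_{s_0/2}\leq C$. We have $G=c\tilde e\cdot\tilde e$ on the clusters and $G=\sigma\cdot e$ elsewhere. Thus
\begin{equation}\label{goodsite}
G\geq0,\qquad H\leq C\lambda(G+G_0).
\end{equation}

\emph{Step 2. A pointwise bound.} Let $K\geq\Lambda$, and let $\Gamma'$ be a $K$-cluster meeting $\cO^+$. Let $\partial\Gamma'$ be the set of sites outside $\Gamma'$ that are adjacent to it. On this set $\lambda\leq K$. Since $\Gamma'$ lies in a cluster, $c\tilde e\perp M_{\Gamma'}$. On the rows that meet $\Gamma'$ we have $\sB(\tilde e\one_{\Gamma'})=-\sB(\tilde e\one_{\partial\Gamma'})$. Lemma \ref{lem:wls} gives
\[
|\tilde e|_{\infty,\Gamma'}\leq C_*^{|\Gamma'|}|\tilde e|_{2,\partial\Gamma'}.
\]
For the stress we use an integer multiple of the matrix of the adjoint $\nabla_s^*$, with rows in $\cO$ and columns in $\Gamma'$. Its kernel is orthogonal to $c^{-1}\sigma=e$, because $e\in V$. As $\nabla_s^*(\sigma-g)=0$ in $\cO$, Lemma \ref{lem:wls} with the weights $c^{-1}$ gives
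\[
|\sigma|_{\infty,\Gamma'}\leq C_*^{|\Gamma'|}\big(|\sigma|_{2,\partial\Gamma'}+|g|_{2,\Gamma'\cup\partial\Gamma'}\big).
\]
We combine these bounds with \eqref{goodsite} and choose the best threshold $K\in\mathbb N$ at each site:
\begin{equation}\label{pointwise}
H(x)\leq W(x)\sum_{B(x,W(x))}(G+G_0),\qquad W(x):=\min_{K\geq\Lambda}KC_*^{1+n_K(x)}.
\end{equation}
The field $W$ is stationary and depends only on $\lambda$. It has finite moments of \emph{every} order, because in \eqref{peierls} we may choose $K$ according to the order. If $C_*\geq2R$, then $\min(W(x),t)$ is determined by the values of $\lambda$ in $B(x,t)$.
\smallskip

\emph{Step 3. A minimal radius.} Let $N_0=(d+2)\frac{2\theta}{2\theta-q}$. Let $r_1(x)$ be the least positive integer such that
\[
\max_{B(x,r)}W\leq r\qquad\text{and}\qquad\fint_{B(x,r)}W^{N_0}\leq\langle W^{N_0}\rangle+1\qquad\text{for all integers }r\geq r_1(x).
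\]
This radius has all moments. Indeed, for small $\alpha>0$, the probability that $\max_{B(x,r)}W>r^\alpha$ decays faster than any power of $r$. The variables $\min(W,r^\alpha)^{N_0}$ in $B(x,r)$ split into $O(r^{\alpha d})$ families, each consisting of at least $cr^{(1-\alpha)d}$ independent variables. By Hoeffding's inequality, their average exceeds its mean by $1$ with probability at most $Cr^{\alpha d}\exp(-cr^{(1-\alpha)d-2\alpha N_0})$.

It follows that $r_*(x)=\sup_y(r_1(y)-\frac1{10}|x-y|)$ is stationary, is $\frac1{10}$-Lipschitz, and has all moments. For $r\geq r_*(x)$, estimate \eqref{pointwise} implies
\[
H^{q/2}\leq CW^{d+2}\,J*\big(\one_{B(x,2r)}(G+G_0)^{q/2}\big)\qquad\text{on }B(x,r).
\]
By H\"older's and Young's inequalities,
\begin{equation}\label{HG}
\Big(\fint_{B(x,r)}H^{q/2}\Big)^{2/q}\leq C\Big(\fint_{B(x,2r)}(G+G_0)^\theta\Big)^{1/\theta}\qquad\text{for }r\geq r_*(x).
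\end{equation}
For small $\eps$ this applies to a cube $B(0,C/\eps)\supset\cO^+$. Therefore
\[
\|G\|_1=\eps^d\sum(g-cm)\cdot\tilde e\leq C\|\tilde e\|_q\leq C(\|G\|_1+1)^{1/2},
\]
and so $\|G\|_1\leq C$.
\smallskip

\emph{Step 4. Caccioppoli's inequality.} Write $\tilde e=\nabla_s\tilde u$ with $\tilde u=0$ outside $\cO$. Fix $x\in\Z^d$ and an integer $r\geq1$. Put $B'=B(x,4r+4R)$ and $\mathfrak e=(\fint_{B(x,Cr)}|\tilde e|^q)^{1/q}$, with $C$ large. We claim that $\tilde u=w+w_0$, where $w=0$ on $B'\setminus\cO$ and
\begin{equation}\label{poincare}
\frac1r\Big(\fint_{B'}|w|^q\Big)^{1/q}+\max_{B'}|\nabla_sw_0|\leq C\mathfrak e.
\end{equation}

If $B'\subset\cO$, let $\Pi_j=1-\frac1r\sum_{t=1}^r(1-\tau_{tb_j})^N$ and $w_0=\Pi_1\cdots\Pi_d\tilde u$. The kernel of $\Pi_j$ is bounded by $2^N/r$ and is supported on a segment of length $Nr$. Hence $|\nabla_sw_0|=|\Pi_1\cdots\Pi_d\tilde e|\leq C\mathfrak e$ on $B'$. The bound on $w=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)\tilde u$ follows from \eqref{diff}.

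If $B'\not\subset\cO$, let $w_0=0$. There are $\nu\in\mathcal N$ and an integer $1\leq t\leq Cr$ such that $y+jt\nu\notin\cO$ for all $y\in B'\cap\cO$ and $1\leq j\leq N$. For $r\leq c/\eps$ this follows from \eqref{cone} at a point of $\eps(B'\setminus\cO)$. For larger $r$ we take $t>\operatorname{diam}\cO$. Thus $|\tilde u|\leq|(1-\tau_{t\nu})^N\tilde u|$ on $B'$, and \eqref{diff} again gives \eqref{poincare}.

Applying Lemma \ref{lem:lattice} (ii) to a cut-off of $w$, we obtain $(\fint_{B(x,2r+R)}|w|^{q'})^{1/q'}\leq Cr\mathfrak e$. Now let $0\leq\eta\leq1$ be $\frac1r$-Lipschitz, equal to $1$ on $B(x,r)$, and supported in $B(x,2r)$. Then $\nabla_s(\eta w)\in V$, and hence
\[
\sum\eta G=\sum\eta(g-cm)\cdot\tilde e+\sum(\sigma-g)\cdot\big(\eta\nabla_sw_0+\eta\nabla_sw-\nabla_s(\eta w)\big).
\]
At the spring $(y,i)$, the difference $\eta\nabla_sw-\nabla_s(\eta w)$ is bounded by $Cr^{-1}|w(y+b_i)|$. H\"older's inequality therefore yields
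\[
\fint_{B(x,r)}G\leq C\Big(\fint_{B(x,Cr)}H^{q/2}\Big)^{2/q}+CG_1(x).
\]
Together with \eqref{HG}, this gives
\begin{equation}\label{reverse}
\fint_{B(x,r)}G\leq C\Big(\fint_{B(x,Cr)}G^\theta\Big)^{1/\theta}+CG_1(x)\qquad\text{for }r\geq r_*(x).
\end{equation}

\emph{Step 5. Higher integrability.} Partition $\Z^d$ into the maximal dyadic cubes $Q$ whose side is at most $\min_Qr_*$, and call them cells. The cell containing $y$ has side between $r_*(y)/3$ and $r_*(y)$. Let $\overline G$ be equal, on each cell, to the mean of $G$ over that cell. We claim that
\begin{equation}\label{maximal}
\cM\overline G\leq C\big(\cM(\overline G^{\,\theta})\big)^{1/\theta}+CG_1 .
\end{equation}
If $r\geq r_*(x)$, every cell that meets $B(x,r)$ lies in $B(x,3r)$, and likewise for larger radii. The bound for $\fint_{B(x,r)}\overline G$ then follows from \eqref{reverse} and Jensen's inequality on each cell. If $r<r_*(x)$, every cell that meets $B(x,r)$ fills a fixed fraction of $B(x,2r)$. In this case $\max_{B(x,r)}\overline G\leq C(\fint_{B(x,2r)}\overline G^{\,\theta})^{1/\theta}$. This proves \eqref{maximal}.

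We now use the maximal function proof of Gehring's lemma \cite{Iwaniec}. The dyadic Calder\'on--Zygmund decomposition gives $\#\{\cM\overline G>ct\}\geq(2^dt)^{-1}\sum_{\{\overline G>t\}}\overline G$. Integrating against $t^{\gamma-1}dt$, we find for $1<\gamma\leq s_0/2$ that
\[
\frac c{\gamma-1}\|\overline G\|_\gamma^\gamma\leq\|\cM\overline G\|_\gamma^\gamma .
\]
For small $\eps$, the function $\overline G$ is supported in a cube $B(0,C_1/\eps)$. On $B(0,2C_1/\eps)$ we use \eqref{maximal}. Outside this cube we have $\cM\overline G(x)\leq C|\eps x|^{-d}\|G\|_1$. Hence $\|\cM\overline G\|_\gamma^\gamma\leq C\|\overline G\|_\gamma^\gamma+C_\gamma$, where $C$ does not depend on $\gamma$ because $\gamma/\theta\geq1/\theta>1$. For $\gamma$ close to $1$, we conclude that $\|\overline G\|_\gamma\leq C$.

Finally, $G\leq r_*^d\,\overline G$, so \eqref{pointwise} gives
\[
H\leq CW^{d+2}(r_*+W)^d\,J*(\overline G+G_0).
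\]
The prefactor is stationary and has all moments. By the ergodic theorem, the average over $\cO^+$ of any fixed power of it is bounded by a deterministic constant for small $\eps$. H\"older's inequality yields $\|H\|_{s/2}\leq C$ with $s=1+\gamma$.
\end{proof}

\section{Stochastic homogenization of degenerate spring networks}\label{sec:hom}
\subsection{The rate-independent problem}
Fix $\omega$ and a load $l\in H^1(0,T;L^2(O)^d)$. The discrete problem is to find $(u\e,z\e)$, of class $H^1$ in time and vanishing outside $O\e$ and $O\e^+$ respectively, such that $y\e=(e\e,z\e)=(\nabla_s^\eps u\e,z\e)$ satisfies \eqref{law} at every site and
\begin{equation}\label{equil}
(\sigma\e(t),\nabla_s^\eps\phi)\e=(\pi\e l(t),\phi)\e\qquad\text{for all $t$ and all $\phi$ vanishing outside }O\e.
\end{equation}
An initial state is \emph{stable} if it satisfies \eqref{equil} at $t=0$ and $\xi\in\partial\rho(0)$ at every site. This is a finite-dimensional rate-independent system with a positive definite quadratic energy. It has a unique solution for every stable initial state, namely the energetic solution; see \cite{HR,MR}.

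A \emph{solution of the homogenized system} consists of $(U,\chi)\in H^1(0,T;\cY)$ and $Z,\Sigma\in H^1(0,T;L^2(\Omega\times O)^k)$ with the following properties, where $E=(\nabla U+\chi)_s$.
\begin{itemize}
\item At almost every point of $\Omega\times O$, the pair $Y=(E,Z)$ satisfies \eqref{law} with stress $\Sigma$.
\item For all $t$ and all $(U',\chi')\in\cY$,
\begin{equation}\label{equilhom}
\big(\Sigma(t),(\nabla U'+\chi')_s\big)=\int_Ol(t)\cdot U'\,dx.
\end{equation}
\end{itemize}
For bounded $\lambda$, this is the subdifferential form of the limit system in \cite[Section 4.3]{NV}.

\begin{theorem}[Homogenization]\label{thm:main}
Assume (H0)--(H2). There is a set of full probability on which the following holds, along any sequence $\eps\to0$. Let $l\in H^1(0,T;L^2(O)^d)$. Let $(u\e,z\e)$ be discrete solutions such that $\nabla^\eps u\e(0)$, $z\e(0)$ and $\sigma\e(0)$ converge strongly in the two-scale sense. Then the homogenized system has exactly one solution that starts from the limit of these data, and:
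\begin{enumerate}[(i)]
\item $\sigma\e\sto\Sigma$ in $H^1_t$, and $\one_K(e\e,z\e)\sto\one_K(E,Z)$ in $H^1_t$ for every $K$.
\item We have $u\e=\tilde u\e+v\e$, where $\tilde u\e\sto U$ and $\nabla^\eps\tilde u\e\sto\nabla U+\chi$ in $H^1_t$, and $\sup_t|v\e(t,\cdot)|\to0$ in measure. In particular,
\[
\sup_{t\in[0,T]}|u\e(t,\cdot)-U(t,\cdot)|\to0\qquad\text{in measure on }\R^d.
\]
\item If $\lambda$ is bounded, then $v\e=0$.
\end{enumerate}
\end{theorem}
If $l(0)=0$, zero initial data satisfy the hypothesis.

\begin{remark}[Convergence in the mean]
For bounded $\lambda$, the convergence of $\sigma\e(0)$ follows from that of the other data, and we recover \cite[Theorem 4.3]{NV} for $d\geq2$. Indeed, if random data $g\e$ converge strongly to $G$ in the mean, then $\|g\e-\Phi^\eps\|_2\to\|G-\Phi\|$ in $L^2(\Omega)$ for every test function $\Phi$. Along a subsequence, they therefore converge almost surely in the sense of Definition \ref{def:ts}, and the theorem applies. Convergence of the solutions in the mean follows from Vitali's theorem and the bound $\|y\e(t)\|_2\leq\|y\e(0)\|_2+C$.
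\end{remark}

\begin{remark}[Ergodicity alone is not enough]
The theorem fails if the dependence condition in (H1) is dropped. Let $\mathsf E_0=\{0,1\}^d\setminus\{0\}$. Let $\Omega=(0,1]^\Z$ carry a product measure with $\langle\omega_0^{-1}\rangle=\infty$, and let $T_x$ be the shift by $x_1$. Take $a_i=h_i=2\omega_0$ and $\rho=0$, so that $\Sigma=\omega_0E$. By \eqref{equilhom} with $U'=0$, the traction $n=\sum_i\Sigma_i(b_i\cdot b_1)b_i/|b_i|^2$ is shift-invariant, hence deterministic. Since $|n|\leq C\omega_0|E|$, it must vanish. Testing with $U'=\psi b_1$ now gives $l\cdot b_1=0$. Thus the homogenized system has no solution for $l(t)=tb_1$.
\end{remark}

\subsection{Convergence of the displacement in norm}
\begin{theorem}[Sharp criterion]\label{thm:sharp}
Let all sites have the form \eqref{springs}. Assume that the triples $(a,h,\sy)$ of the springs are independent and identically distributed, with $a,h>0$ and $0<\underline\sigma\leq\sy\leq\overline\sigma<\infty$ for constants $\underline\sigma,\overline\sigma$. Let $1\leq p\leq2\leq r\leq\infty$, and set
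\[
\frac1\beta=\frac2d+\frac1p-\frac1r,\qquad
\vartheta=\begin{cases}\min(a,h)&\text{if }r<d,\\ a&\text{if }r\geq d,\end{cases}\qquad
I=\int_0^1P(\vartheta\leq t)^{2\kappa}\frac{dt}{t^{1+\beta}}.
\]
Consider zero initial data and loads $l\in H^1(0,T;L^r(O)^d)$ with $l(0)=0$.
\begin{enumerate}[(i)]
\item If $I<\infty$, then almost surely $u\e\to U$ in $C([0,T];L^p(\R^d)^d)$ for every such load.
\item If $I=\infty$, then almost surely there is such a load with $\limsup_{\eps\to0}\sup_t\|u\e(t)\|_p=\infty$. For $r=\infty$ one can take $l(t,x)=tw$ with a fixed vector $w$.
\end{enumerate}
\end{theorem}
For $r\geq d$, the forces acting on a cluster are small compared with the yield stress. This is why $h$ drops out of the criterion.

\begin{remark}[General yield stresses]
The bounds on $\sy$ are not used in proving (i) with $\vartheta=\min(a,h)$, nor in proving (ii) with $\vartheta=a$. Both arguments work for every $r$. Hence, if $h\geq ca$ for a constant $c>0$, the theorem holds for an arbitrary law of $\sy$ on $[0,\infty)$. If neither $h/a$ nor $\sy$ is restricted, these sufficient and necessary conditions can differ, and we do not claim an exact criterion.
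\end{remark}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. Compactness.} By Lemma \ref{lem:rates}, Proposition \ref{prop:meyers} applies at almost every time to $(\dot e\e,\dot\sigma\e,\dot l)$. We take $c=a$ for springs with $\dot z=0$ and $c=\mu$ otherwise, so that $c$ is measurable in time. Let $\dot m\e$ be the mechanism part of $\dot e\e$ given by \eqref{split}. Define $v\e$, vanishing outside $O\e$, by $\nabla_s^\eps v\e(t)=\int_0^t\dot m\e$. Put $\tilde u\e=u\e-v\e$ and $\tilde e\e=\nabla_s^\eps\tilde u\e$. If $\lambda$ is bounded, there are no clusters, which gives (iii). In general,
\begin{equation}\label{apriori}
\|\dot{\tilde e}\e\|_s+\|\dot\sigma\e\|_s+\eps^{-1/2}\|c\dot m\e\|_2\leq C\|\dot l\|_{L^2},\qquad\|\one_K(\dot e\e-\dot{\tilde e}\e)\|_2\leq CK\eps^{1/2}\|\dot l\|_{L^2}.
\end{equation}
Moreover, $|\dot z\e|\leq\lambda_0^2|\dot e\e|$. By \eqref{korn} and Lemma \ref{lem:ts} (i), a subsequence satisfies, in $H^1_t$ and for all $K$,
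\[
\nabla^\eps\tilde u\e\wto\nabla U+\chi,\qquad\tilde e\e\wto E,\qquad\sigma\e\wto\Sigma,\qquad\one_Ky\e\wto\one_KY,\quad Y=(E,Z).
\]
The resulting bound for $\one_KZ$ does not depend on $K$. Thus the limits lie in the required spaces.

Multiplication by $\one_KA$ shows that $AY=(\Sigma,-\Xi)$ for some $\Xi$, with $\one_K\xi\e\wto\one_K\Xi$. For rational $w$ and $\alpha$, the inequality $\xi\e\cdot w\leq\alpha$ on $\{\rho(\cdot,w)\leq\alpha\}$ passes to the limit. Hence $\Xi\in\partial\rho(0)$. Inserting the functions from Lemma \ref{lem:ts} (ii) in \eqref{equil} gives \eqref{equilhom}.
\smallskip

\emph{Step 2. Convergence of the work.} By \eqref{equil}, Lemma \ref{lem:ts} (i) and \eqref{equilhom},
\[
\int_0^T(\sigma\e,\dot{\tilde e}\e)\e=\int_0^T(\pi\e l,\dot{\tilde u}\e)\e\to\int_0^T\!\!\int_Ol\cdot\dot U=\int_0^T(\Sigma,\dot E).
\]
The same holds with $\dot\sigma\e,\dot l,\dot\Sigma$ in place of $\sigma\e,l,\Sigma$. By \eqref{apriori} and H\"older's inequality, the sites with $\lambda>K$ contribute at most $CP(\lambda>K)^{1/2-1/s}+o(1)$ to the left-hand sides. On the other sites we may replace $\dot{\tilde e}\e$ by $\dot e\e$. So there are numbers $\delta_K\to0$ with
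\begin{equation}\label{work}
\begin{aligned}
\limsup_{\eps\to0}\int_0^T(\one_K\sigma\e,\dot e\e)\e&\leq\int_0^T(\one_K\Sigma,\dot E)+\delta_K,\\
\limsup_{\eps\to0}\int_0^T(\one_K\dot\sigma\e,\dot e\e)\e&\leq\int_0^T(\one_K\dot\Sigma,\dot E)+\delta_K.
\end{aligned}
\end{equation}

\emph{Step 3. The flow rule.} Pointwise we have
\[
\sigma\e\cdot\dot e\e=\tfrac12\partial_t(Ay\e\cdot y\e)+\rho(\dot z\e),\qquad\Sigma\cdot\dot E=\tfrac12\partial_t(AY\cdot Y)+\Xi\cdot\dot Z.
\]
We insert these identities in the first line of \eqref{work}. The energy $(\one_KAy\e,y\e)\e$ converges at $t=0$ and is lower semicontinuous at $t=T$. With Lemma \ref{lem:ts} (iv), we obtain
\[
\int_0^T\!\!\int_O\expect{\one_K\big(\rho(\dot Z)-\Xi\cdot\dot Z\big)}\leq\delta_K.
\]
The integrand is nonnegative, since $\Xi\in\partial\rho(0)$. Letting $K\to\infty$ gives $\rho(\dot Z)=\Xi\cdot\dot Z$, that is, $\Xi\in\partial\rho(\dot Z)$. So the limit solves the homogenized system.
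\smallskip

\emph{Step 4. Uniqueness.} Consider two solutions with the same initial value. The monotonicity of $\partial\rho$ gives, pointwise,
\[
\tfrac12A(Y_1-Y_2)\cdot(Y_1-Y_2)(t)\leq\int_0^t(\Sigma_1-\Sigma_2)\cdot(\dot E_1-\dot E_2).
\]
The right-hand side is integrable over $\Omega\times O$, and its integral vanishes by \eqref{equilhom}. Thus $Y_1=Y_2$. By Lemma \ref{lem:ts} (ii), $E$ determines $(U,\chi)$. In particular, the convergences in Step 1 hold for the whole sequence.
\smallskip

\emph{Step 5. Strong convergence.} Lemma \ref{lem:rates} applies to both $y\e$ and $Y$. The second line of \eqref{work}, at a level $K'\geq K$, therefore reads
\[
\limsup_{\eps\to0}\int_0^T(\one_{K'}A\dot y\e,\dot y\e)\e\leq\int_0^T(\one_{K'}A\dot Y,\dot Y)+\delta_{K'}.
\]
We use lower semicontinuity on $\{K<\lambda\leq K'\}$ and let $K'\to\infty$. This gives the same inequality at the level $K$, with no error term. Since $A$ is uniformly elliptic on $\{\lambda\leq K\}$, we obtain $\one_Ky\e\sto\one_KY$ in $H^1_t$.

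It follows that $\one_K\dot\sigma\e$ and $\one_K\dot{\tilde e}\e$ converge strongly. By \eqref{apriori}, the parts of $\dot\sigma\e$ and $\dot{\tilde e}\e$ on $\{\lambda>K\}$ have space-time $L^2$-norm at most $CP(\lambda>K)^{1/2-1/s}+o(1)$. Together with the convergence of the initial data, this shows that $\sigma\e\sto\Sigma$ and $\tilde e\e\sto E$ in $H^1_t$. Lemma \ref{lem:ts} (iii) gives the convergence of $\tilde u\e$ and $\nabla^\eps\tilde u\e$.
\smallskip

\emph{Step 6. The remainder.} We return to the unit lattice. Let $S_K$ be the set of sites $x$ such that every $\Lambda$-cluster $\Gamma$ with $x\in Q_\Gamma$ has $|\Gamma|\leq K$ and $\max_\Gamma\lambda\leq K$. Since $n_\Lambda$ has exponential tails, almost surely only finitely many boxes $Q_\Gamma$ contain the origin. Thus $P(0\in S_K)\to1$, and the ergodic theorem gives
\[
\lim_{K\to\infty}\limsup_{\eps\to0}\eps^d\,\#(\cO\setminus S_K)=0.
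\]
On $S_K$, Lemmas \ref{lem:local} (ii) and \ref{lem:lattice} (iii) give $|\dot v|\leq C_KJ*|c\dot m|$. By \eqref{apriori}, $\sup_t|v\e|$ tends to zero in $L^2$ on $\eps S_K$. Hence it tends to zero in measure.

The null sets excluded in this proof do not depend on the load or on the initial data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We work on the unit lattice and drop the index $\eps$ from the rescaled fields. For each spring, \eqref{law} implies
\begin{equation}\label{stop}
\sigma=\mu e+\zeta,\qquad\zeta:=\frac{a\,\xi}{a+h},\qquad|\zeta|\leq\sy,\qquad\zeta\dot e=\frac{\xi\dot\xi}{a+h}+\sy|\dot z|.
\end{equation}

\emph{Step 1. An estimate on one cluster.} Let $t_\Gamma$ be the $2\kappa$-th smallest value of $\vartheta$ among the springs of $\Gamma$. If $\Gamma$ has fewer than $2\kappa$ springs, put $t_\Gamma=\infty$; in that case $M_\Gamma=\{0\}$ by Lemma \ref{lem:lattice} (iii). We claim that for small $\eps$ and all clusters,
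\begin{equation}\label{cluster}
\int_0^T|\dot m|_{1,\Gamma}\leq C\,C_*^{|\Gamma|}\int_0^T\Big(t_\Gamma^{-1}|\dot f|_{1,Q_\Gamma}+|\dot{\tilde e}|_{1,\Gamma}\Big).
\end{equation}
Let $F$ consist of the $2\kappa-1$ springs of $\Gamma$ with the smallest $\vartheta$. Lemma \ref{lem:lattice} (iii) gives $|\dot m|_{1,\Gamma}\leq C|\dot m|_{1,\Gamma\setminus F}$. If $\vartheta=\min(a,h)$, then $c\geq\mu\geq t_\Gamma/2$ outside $F$, and \eqref{cluster} follows from \eqref{cm}.

Now let $r\geq d$ and $\vartheta=a$. We have $\dot e=\dot z+(c\dot{\tilde e}+c\dot m)/a$ and $c\leq a$. Outside $F$ this gives $|\dot m|\leq|\dot z|+2|\dot{\tilde e}|+|c\dot m|/t_\Gamma$. Hence
\begin{equation}\label{mz}
|\dot m|_{1,\Gamma}\leq C\Big(|\dot z|_{1,\Gamma}+|\dot{\tilde e}|_{1,\Gamma}+C_*^{|\Gamma|}t_\Gamma^{-1}|\dot f|_{1,Q_\Gamma}\Big).
\end{equation}
To bound $\dot z$, write $e\one_\Gamma=\hat m+\hat e$, where $\hat m=\nabla_s\hat v$ is the orthogonal projection onto $M_\Gamma$ for the time-independent weights $\mu$. Since $\sB\dot{\hat e}=\sB(\dot{\tilde e}\one_\Gamma)$, Lemma \ref{lem:wls} gives $|\dot{\hat e}|_1\leq C_*^{|\Gamma|}|\dot{\tilde e}|_{1,\Gamma}$. Testing \eqref{equil1} with $\dot{\hat v}$ yields
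\[
\sum_\Gamma\mu\hat m\cdot\dot{\hat m}+\sum_\Gamma\zeta\cdot\dot e=\sum_\Gamma\zeta\cdot\dot{\hat e}+\sum f\cdot\dot{\hat v}.
\]
By Lemma \ref{lem:lattice} (ii) with $q=1$, the last term is at most $\delta\e|\dot{\hat m}|_1$, where $\delta\e=C\sup_{t,\Gamma}|f(t)|_{d,Q_\Gamma}$. The number $|f(t)|_{d,Q_\Gamma}^d$ is at most the integral of $|l(t)|^d$ over a cube of side $C\eps|\log\eps|$. As $l([0,T])$ is compact in $L^d$, we have $\delta\e\to0$.

We integrate in time, using \eqref{stop}, the zero initial data, and $\dot{\hat m}=\dot m+\dot{\tilde e}-\dot{\hat e}$ on $\Gamma$. This gives
\[
\underline\sigma\int_0^T|\dot z|_{1,\Gamma}\leq C\,C_*^{|\Gamma|}\int_0^T|\dot{\tilde e}|_{1,\Gamma}+\delta\e\int_0^T|\dot m|_{1,\Gamma}.
\]
The constant in front of $\dot z$ in \eqref{mz} does not depend on $\Gamma$. So the last term can be absorbed, and \eqref{cluster} follows.
\smallskip

\emph{Step 2. Proof of (i).} Define a stationary field by $X=C_*^{|\Gamma|}/t_\Gamma$ on each $\Lambda$-cluster $\Gamma$, and $X=0$ elsewhere. Let $\Gamma_0$ be the $\Lambda$-cluster of the origin. We sum over its possible shapes and over the positions of $2\kappa$ of its springs. Independence gives
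\[
P(|\Gamma_0|=n,\ t_{\Gamma_0}\leq t)\leq C^n(kn)^{2\kappa}\,P(\vartheta\leq t)^{2\kappa}\,P(\lambda>\Lambda)^{(n-2\kappa)_+},
\]
with $C$ independent of $\Lambda$. For $\Lambda$ large, it follows that $\langle X^\beta\rangle\leq C(1+I)<\infty$. By the Borel--Cantelli lemma and the ergodic theorem, almost surely
\[
\max_{\cO^+}X=o(\eps^{-d/\beta}),\qquad\|\one_{\cO^+}X\|_\beta=O(1).
\]
Let $\frac1q=\frac1p-\frac1r$, so that $\frac d\beta=2+\frac dq$. Interpolating between the two bounds gives $\eps^2\|\one_{\cO^+}X\|_q\to0$.

By Lemmas \ref{lem:local} (ii) and \ref{lem:lattice} (iii), $\sup_t|v|\leq C\sum_\Gamma\one_{Q_\Gamma}\int_0^T|\dot m|_{1,\Gamma}$. We insert \eqref{cluster}, absorb powers of $\operatorname{diam}\Gamma$ in $C_*^{|\Gamma|}$, and use \eqref{small}:
\[
\sup_t|v|\leq C\,J*\Big(\one_{\cO^+}X\cdot J*\int_0^T|\dot f|\Big)+C\eps^{-1/2}J*\int_0^T|\dot{\tilde e}|.
\]
Recall that $v\e=\eps v(\cdot/\eps)$ and $\|\dot f\|_r\leq\eps\|\dot l\|_{L^r}$. With \eqref{apriori}, we obtain
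\[
\sup_t\|v\e\|_p\leq C\eps^2\|\one_{\cO^+}X\|_q+C\eps^{1/2}\to0.
\]
Part (i) now follows from Theorem \ref{thm:main} (ii).
\smallskip

\emph{Step 3. Proof of (ii).} Let $w$ be a unit vector that attains the minimum in the definition of $\kappa$. Moving the single node $x$ in the direction $w$ strains exactly $2\kappa$ springs. Let $t_x$ be the largest value of $\vartheta$ among them. On a sufficiently sparse sublattice the $t_x$ are independent, and $P(t_x\leq t)=P(\vartheta\leq t)^{2\kappa}$.

Choose a closed ball $B_0\subset O$ whose dilates $2^jB_0$ are pairwise disjoint. Since $I=\infty$,
\[
\sum_j2^{jd}P\big(\vartheta\leq\delta2^{-jd/\beta}\big)^{2\kappa}=\infty\qquad\text{for every }\delta>0.
\]
By the second Borel--Cantelli lemma, there are almost surely $\eps_n\to0$ and nodes $x_n\in\eps_n^{-1}B_0$ with $t_{x_n}\leq4^{-n}\eps_n^{d/\beta}$. We may take $\eps_n$ to decrease as fast as we wish. Let $Q_n=\eps_n(x_n+[-\frac12,\frac12)^d)\subset O$, and define
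\[
l(t)=t\,w\sum_n2^{-n}\eps_n^{-d/r}\one_{Q_n}\in L^r(O)^d.
\]
For $\eps=\eps_n$ we have $f(T,x_n)\cdot w\geq T2^{-n}\eps_n^{1-d/r}$. If $r=\infty$, the load $l=tw$ also has this property. By equilibrium at $x_n$, one of the $2\kappa$ springs satisfies
\[
|\sigma(T)|\geq c2^{-n}\eps_n^{1-d/r}.
\]

We claim that $\sup_t|e|\geq|\sigma(T)|/(2\vartheta)$ for this spring. If $r<d$, we choose $\eps_n$ so small that $|\sigma(T)|\geq2\overline\sigma$, and we use \eqref{stop} together with $\mu\leq\min(a,h)$. If $\vartheta=a$, we use $(ae-(a+h)z)\dot z=\xi\dot z\geq0$. This shows that $|z|$ cannot increase while it exceeds $\sup_t|e|$. Hence $|z|\leq\sup_t|e|$ and $|\sigma|\leq2a\sup_t|e|$, which proves the claim.

One endpoint of the spring has $|u|\geq|e|/2$. Therefore
\[
\sup_t\|u_{\eps_n}(t)\|_p\geq c\,\eps_n^{1+d/p}\cdot2^{-n}\eps_n^{1-d/r}\cdot4^n\eps_n^{-d/\beta}=c\,2^n.\qedhere
\]
\end{proof}

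\appendix
\section{Weighted least squares}
The following lemma is a form, for integer matrices, of the bound of Stewart \cite{Stewart} and Todd \cite{Todd}, which goes back to Dikin. The proof by determinants is that of \cite{BT}.

\begin{lemma}\label{lem:wls}
Let $\sB$ be an integer matrix with $n$ columns, each of Euclidean length at most $C_0$, where $C_0\geq1$. Let $c$ be a positive diagonal matrix. If $x\in\R^n$ and $cx\perp\ker\sB$, then $|x|_\infty\leq C_0^n|\sB x|_2$.
\end{lemma}
\begin{proof}
We may assume $\sB\neq0$. After deleting rows, $\sB$ has full row rank and the same kernel. Put $g=\sB x$ and $L=\sB c^{-1}\sB^T$, so that $x=c^{-1}\sB^TL^{-1}g$. If $\sB'$ is obtained by adding $g$ to the $i$-th column of $\sB$, then $\det(\sB'c^{-1}\sB^T)=(1+x_i)\det L$. The Cauchy--Binet formula gives
\[
x_i=\frac{\sum_{S\ni i}c_S^{-1}\det\sB_S\,\det\sB_S^{i,g}}{\sum_Sc_S^{-1}(\det\sB_S)^2}.
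\]
Here $\sB_S$ runs over the maximal square submatrices, $c_S=\prod_{j\in S}c_j$, and $\sB_S^{i,g}$ is $\sB_S$ with column $i$ replaced by $g$. Since $\det\sB_S$ is an integer, $|\det\sB_S|\leq(\det\sB_S)^2$. By Hadamard's inequality, $|\det\sB_S^{i,g}|\leq C_0^n|g|_2$. The claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABDH} S.~Andres, M.~T. Barlow, J.-D. Deuschel, and B.~M. Hambly. Invariance principle for the random conductance model. \emph{Probab. Theory Related Fields}, 156, 2013.
\bibitem{AD} S.~Armstrong and P.~Dario. Elliptic regularity and quantitative homogenization on percolation clusters. \emph{Comm. Pure Appl. Math.}, 71, 2018.
\bibitem{BT} A.~Ben-Tal and M.~Teboulle. A geometric property of the least squares solution of linear equations. \emph{Linear Algebra Appl.}, 139, 1990.
\bibitem{CG} N.~Clozeau and A.~Gloria. Quantitative nonlinear homogenization: control of oscillations. arXiv:2104.04263.
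\bibitem{Fag} A.~Faggionato. Random walks and exclusion processes among random conductances on random infinite clusters: homogenization and hydrodynamic limit. \emph{Electron. J. Probab.}, 13, 2008.
\bibitem{FHS} F.~Flegel, M.~Heida, and M.~Slowik. Homogenization theory for the random conductance model with degenerate ergodic weights and unbounded-range jumps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 2019.
\bibitem{HJNSV} S.~Haberland, P.~Jaap, S.~Neukamm, O.~Sander, and M.~Varga. Representative volume element approximations in elastoplastic spring networks. arXiv:2209.12509.
\bibitem{HR} W.~Han and B.~D. Reddy. \emph{Plasticity: Mathematical Theory and Numerical Analysis}. Springer, second edition, 2013.
\bibitem{Heida} M.~Heida. Stochastic homogenization of rate-independent systems and applications. \emph{Contin. Mech. Thermodyn.}, 29, 2017.
\bibitem{HS} M.~Heida and B.~Schweizer. Stochastic homogenization of plasticity equations. \emph{ESAIM Control Optim. Calc. Var.}, 24, 2018.
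\bibitem{Hermann} S.~Hermann. Homogenization of rate-independent elastoplastic spring network models with non-local random fields. arXiv:2509.09872.
\bibitem{Iwaniec} T.~Iwaniec. The Gehring lemma. In \emph{Quasiconformal Mappings and Analysis}. Springer, 1998.
\bibitem{MR} A.~Mielke and T.~Roub\'{\i}\v{c}ek. \emph{Rate-Independent Systems: Theory and Application}. Springer, 2015.
\bibitem{MT} A.~Mielke and A.~M. Timofte. Two-scale homogenization for evolutionary variational inequalities via the energetic formulation. \emph{SIAM J. Math. Anal.}, 39, 2007.
\bibitem{NSS} S.~Neukamm, M.~Sch\"affner, and A.~Schl\"omerkemper. Stochastic homogenization of nonconvex discrete energies with degenerate growth. \emph{SIAM J. Math. Anal.}, 49, 2017.
\bibitem{NV} S.~Neukamm and M.~Varga. Stochastic unfolding and homogenization of spring network models. \emph{Multiscale Model. Simul.}, 16, 2018. Numbering as in arXiv:1707.09500.
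\bibitem{Smith} K.~T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.}, 188, 1970.
\bibitem{Stewart} G.~W. Stewart. On scaled projections and pseudoinverses. \emph{Linear Algebra Appl.}, 112, 1989.
\bibitem{Strauss} M.~J. Strauss. Variations of Korn's and Sobolev's inequalities. In \emph{Partial Differential Equations}, Proc. Sympos. Pure Math. 23. Amer. Math. Soc., 1973.
\bibitem{Todd} M.~J. Todd. A Dantzig--Wolfe-like variant of Karmarkar's interior-point linear programming algorithm. \emph{Oper. Res.}, 38, 1990.
\bibitem{ZP} V.~V. Zhikov and A.~L. Pyatnitskii. Homogenization of random singular structures and random measures. \emph{Izv. Math.}, 70, 2006.
\end{thebibliography}
\end{document}
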